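\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Bad}{B^{\mathrm{ad}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
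\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{stase}[thm]{Standard Setup}
\newtheorem{facts}[thm]{Facts}

\begin{document}

\title[Elliptic Boundary Conditions on Rough Domains]
{Elliptic Boundary Conditions for First Order Operators on Lipschitz and Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary values of the maximal domain and all elliptic boundary conditions for a general first order elliptic operator with Lipschitz coefficients on a manifold with compact Lipschitz boundary, in $L^p$ for $1<p<\infty$. As in the smooth $L^2$-theory of B\"ar, Ballmann, and Bandara, the elliptic conditions are graphs over the Atiyah--Patodi--Singer condition, up to finite dimension. The theory breaks down for H\"older coefficients, for H\"older boundaries, and for $p=1,\infty$.

For $p=2$ we then replace the adapted boundary operator by a canonical selfadjoint operator. With its help we show that elliptic boundary conditions exist on every open subset of a manifold, and we classify them. Here no regularity, compactness, or completeness is assumed.
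\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary condition of Atiyah, Patodi, and Singer \cite{APS} asks the boundary values of a section to lie in the negative spectral subspace of an operator $A$ on the boundary. B\"ar and Ballmann \cite[Thm.~1.12]{BB} showed that this one condition generates all others: up to finite dimension, the elliptic boundary conditions for a first order elliptic operator are graphs over it. They assumed that $A$ is selfadjoint, and B\"ar and Bandara \cite[Thm.~2.9]{BBa1} removed this assumption. In both articles the coefficients are smooth, the boundary is smooth and compact, and the sections are square integrable.

A single corner takes one out of this framework. The conormal then jumps, so $A$ has discontinuous coefficients and the pseudo-differential calculus no longer supplies its spectral projections. Our first aim is to show that the theory nevertheless holds for Lipschitz boundaries and coefficients and for all $1<p<\infty$. The main result here is Theorem~\ref{tell}, together with Addendum~\ref{addbad} and Theorems~\ref{tl2} and \ref{treg}. Our second aim is to find out what remains if nothing is assumed about the boundary. The answer is Theorem~\ref{tarb}.

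Let $N$ be a smooth manifold without boundary, of dimension at least two, with a smooth volume element $\mu$. Let $E$ and $F$ be smooth Hermitian vector bundles over $N$. A first order differential operator $D$ from $E$ to $F$ has \emph{Lipschitz coefficients} if, locally, $D=\sum a_j\del_j+c$ with $a_j$ Lipschitz and $c$ bounded and measurable. Its principal symbol is $\sigma_D(\xi)=\sum a_j\xi_j$. The formal adjoint $D^*$ has Lipschitz coefficients too, so $D$ acts on locally integrable sections in the sense of distributions.

\begin{definition}\label{deflip}
Let $M\subset N$ be a closed subset with boundary $\Sigma$. A smooth vector field $T$ near $\Sigma$ is \emph{interior} if every point of $\Sigma$ lies in a smooth chart $(t,x)$ in which $T=\del_t$ and $M=\{t\ge h(x)\}$ with a Lipschitz function $h$. If there is such a $T$, we call $\Sigma$ a \emph{Lipschitz boundary}.
\end{definition}

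For compact $\Sigma$ this is the usual requirement that $M$ be locally the region above a Lipschitz graph, see \cite{HMT}. The coordinates $x$ make $\Sigma$ a smooth manifold, and $\mu$ and $T$ induce a measure $\nu$ on it, see Section~\ref{secnf}. The one-form $\tau=dt-dh$ is defined almost everywhere along $\Sigma$. If $D$ is elliptic, then $\sigma_0:=\sigma_D(\tau)$ and its inverse are bounded, but in general merely measurable.

Identify $T^*\Sigma$ with the bundle of covectors $\xi$ with $\xi(T)=0$. An \emph{adapted operator} is an operator $A=\sigma_0^{-1}\cA$, where $\cA$ is a differential operator from $E|_\Sigma$ to $F|_\Sigma$ with Lipschitz coefficients and principal symbol $\sigma_D(\xi)$. Then $\tilde A:=-(\sigma_0^*)^{-1}\cA^*$ is adapted to $D^*$.

The maximal extension $D_{\max}$ has the domain $\{\Phi\in L^p(M,E)\mid D\Phi\in L^p(M,F)\}$, where $D\Phi$ is taken in the interior of $M$. The minimal extension $D_{\min}$ is the closure of $D$ on smooth sections with compact support in the interior. As in \cite{BB}, $D$ is \emph{complete} if sections with compact support in $M$ are dense in $\dom(D_{\max})$ for the graph norm. This is automatic for compact $M$. The operator $D^*$ is always considered in $L^{p'}$, where $1/p+1/p'=1$.

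\begin{stase}\label{stase}
Unless we say otherwise, we assume:
\begin{itemize}
\item $D$ is elliptic of order one, with Lipschitz coefficients;
\item $M\subset N$ has compact Lipschitz boundary $\Sigma$, with interior vector field $T$;
\item $A$ is an adapted operator;
\item $1<p<\infty$, and $D$ and $D^*$ are complete.
\end{itemize}
\end{stase}

We denote the Sobolev--Slobodeckij spaces by $W^{\theta,p}$ and write $H^\theta=W^{\theta,2}$. Negative orders are defined by duality, and regularity in $W^{k,p}_{\loc}(M,E)$ is meant up to $\Sigma$. Put
\[
  X:=W^{1-1/p,p}(\Sigma,E),\qquad Y:=\sigma_0^{-1}W^{-1/p,p}(\Sigma,F).
\]
The second space is the completion of $L^p(\Sigma,E)$ in the norm $\|\sigma_0\phi\|_{W^{-1/p,p}}$. The factor $\sigma_0$ matters, since it need not be a multiplier of the Sobolev spaces. A tilde marks the corresponding objects for $D^*$, $\tilde A$, and $p'$. By construction, the form
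\[
  \beta(\phi,\psi):=\int_\Sigma\langle\sigma_0\phi,\psi\rangle\,d\nu
\]
extends to perfect pairings on $Y\times\tilde X$ and on $X\times\tilde Y$.

\begin{definition}
A bounded operator $S$ on $X$ has \emph{order zero} if there is a bounded operator $S'$ on $\tilde X$ with $\beta(S\phi,\psi)=\beta(\phi,S'\psi)$. Equivalently, $S$ extends to a bounded operator on $Y$.
\end{definition}

\begin{prop}\label{spec}
The operator $A$ in $L^p(\Sigma,E)$, with domain $W^{1,p}(\Sigma,E)$, has compact resolvent. Its spectrum does not depend on $p$ and meets each vertical strip in a finite set. If $a\in\R$ is not the real part of an eigenvalue, then
\begin{equation}\label{defq}
  Q_\pm\phi=\frac\phi2\pm\frac1\pi\int_0^\infty\big((A-a)^2+\eta^2\big)^{-1}(A-a)\phi\,d\eta,
  \qquad\phi\in W^{1,p}(\Sigma,E),
\end{equation}
defines complementary projections of order zero. We have $Q_\pm'=\tilde Q_\mp$, where $\tilde Q_\pm$ are the projections for $\tilde A$ and $-a$.
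\end{prop}

These are the \emph{spectral projections}: on a generalized eigenspace, $Q_+$ is the identity if the eigenvalue has real part greater than $a$, and zero otherwise. We fix such an $a$ and set
\[
  X_\pm:=Q_\pm X,\qquad Y_\pm:=Q_\pm Y,\qquad \check H(A):=X_-\oplus Y_+ .
\]

\begin{thm}\label{md}
In the Standard Setup~\ref{stase}:
\begin{enumerate}[(i)]
\item $C^\infty_c(M,E)$ is dense in $\dom(D_{\max})$;
\item restriction to $\Sigma$ extends to a bounded surjection $\cR:\dom(D_{\max})\to\check H(A)$ with kernel $\dom(D_{\min})$;
\item a section $\Phi\in\dom(D_{\max})$ belongs to $W^{1,p}_{\loc}(M,E)$ if and only if $\cR\Phi\in X$;
\item $\beta$ extends to a perfect pairing on $\check H(A)\times\check H(\tilde A)$, and
\[
  (D\Phi,\Psi)-(\Phi,D^*\Psi)=-\beta(\cR\Phi,\cR\Psi)
\]
for all $\Phi\in\dom(D_{\max})$ and $\Psi\in\dom(D^*_{\max})$.
\end{enumerate}
\end{thm}

Hence the closed operators between $D_{\min}$ and $D_{\max}$ are the operators $D_B$ with domain $\cR^{-1}(B)$, where $B$ is a \emph{boundary condition}, that is, a closed subspace of $\check H(A)$. The adjoint of $D_B$ is $D^*_{\Bad}$, where $\Bad\subset\check H(\tilde A)$ is the annihilator of $B$ under $\beta$.

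\begin{definition}\label{defell}
A boundary condition $B$ is \emph{elliptic} if
\[
  \dom(D_B)\subset W^{1,p}_{\loc}(M,E)\quad\text{and}\quad\dom(D^*_{\Bad})\subset W^{1,p'}_{\loc}(M,F).
\]
\end{definition}

\begin{thm}\label{tell}
In the Standard Setup~\ref{stase}, a subspace $B\subset\check H(A)$ is an elliptic boundary condition if and only if
\[
  B=W_+\oplus\{v+gv\mid v\in V_-\},
\]
where $X_\pm=V_\pm\oplus W_\pm$ and $g:V_-\to V_+$ have the following properties:
\begin{enumerate}[(i)]
\item $W_-$ and $W_+$ are finite-dimensional, and the projections $\pi_{V_\pm},\pi_{W_\pm}$ of the decomposition $X=V_-\oplus W_-\oplus V_+\oplus W_+$ have order zero;
\item $g$, extended by zero on the other three summands, has order zero.
\end{enumerate}
\end{thm}

\begin{add}\label{addbad}
With $V_\pm':=\pi_{V_\pm}'\tilde X$ and $W_\pm':=\pi_{W_\pm}'\tilde X$, we have
\[
  \Bad=W_-'\oplus\{v-g'v\mid v\in V_+'\}.
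\]
\end{add}

In particular, the Atiyah--Patodi--Singer condition $B(a):=X_-$ is elliptic for all $1<p<\infty$, whatever the Lipschitz constant of $\Sigma$.

In \cite{BB,BBa1}, the decomposition and the map $g$ live in $L^2(\Sigma,E)$. For smooth data one gets there by interpolating between $H^{1/2}$ and $H^{-1/2}$. For Lipschitz boundaries the factor $\sigma_0$ is in the way, but the conclusion is still true.

\begin{thm}\label{tl2}
Let $p=2$. The operators of order zero are exactly the restrictions of those bounded operators $S$ on $L^2(\Sigma,E)$ for which $S$ preserves $H^{1/2}(\Sigma,E)$ and $(\sigma_0^*)^{-1}S^*\sigma_0^*$ preserves $H^{1/2}(\Sigma,F)$. In particular, $Q_\pm$, $\pi_{V_\pm}$, $\pi_{W_\pm}$, and $g$ are bounded on $L^2(\Sigma,E)$.
\end{thm}

For smooth data and $p=2$, Theorems~\ref{tell} and \ref{tl2} thus give the graph descriptions in \cite{BB,BBa1}, see also Remark~\ref{orth}.

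\begin{example}\label{cauchy}
Let $N=\R\times S^1$, $D=\del_t-i\del_x$, and $M=\{t\ge h(x)\}$. The function $w=e^{ix-t}$ maps $M$ onto a punctured starlike Lipschitz domain in the plane. The operator $A=-i(1+ih')^{-1}\del_x$ has the eigenfunctions $w^k|_\Sigma$ with eigenvalues $k\in\Z$. For $a=-1/2$, $Q_+$ is the Cauchy projection. In this case its $L^2$-boundedness is the theorem of Coifman, McIntosh, and Meyer \cite{CMM}.
\end{example}

Higher regularity needs smoother data. We say that the data are \emph{of class $m$} if $h$ and the $a_j$ lie in $W^{m+1,\infty}_{\loc}$ and the zero order coefficients of $D$ and $\cA$ lie in $W^{m,\infty}_{\loc}$. A boundary condition $B$ is \emph{$m$-regular} if
\[
  \Phi\in\dom(D_B),\ D\Phi\in W^{k,p}_{\loc}(M,F)\ \Longrightarrow\ \Phi\in W^{k+1,p}_{\loc}(M,E)
\]
for $0\le k\le m$, and likewise for $D^*$, $\Bad$, and $p'$. Put $X^k:=W^{k+1-1/p,p}(\Sigma,E)$.

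\begin{thm}\label{treg}
Let the data be of class $m$, and let $B$ be as in Theorem~\ref{tell}. Then $B$ is $m$-regular if and only if
\begin{enumerate}[(i)]
\item $W_+\subset X^m$ and $g(V_-\cap X^m)\subset X^m$;
\item $W_-'\subset\tilde X^m$ and $g'(V_+'\cap\tilde X^m)\subset\tilde X^m$.
\end{enumerate}
\end{thm}

\begin{cor}\label{fred}
Let $M$ be compact and $B$ be as in Theorem~\ref{tell}. Then $D_B$ is a Fredholm operator with
\[
  \ind D_B=\ind D_{B(a)}+\dim W_+-\dim W_- ,
\]
and $\ind D_{B(a)}$ does not depend on $p$.
\end{cor}

The range of $p$ is optimal, and so are the two Lipschitz assumptions within the H\"older scale.

\begin{prop}\label{sharp}
\begin{enumerate}[(i)]
\item Let $\omega$ be a bounded modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. Then Theorem~\ref{md}\,(ii) fails, for every $p$, for some operator whose coefficients have modulus $\omega$. Here $\Sigma$ and $A$ can be taken smooth and $A$ selfadjoint.
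\item For every $0<\alpha<1$ and every $p$, Theorem~\ref{md}\,(iii) fails for the Cauchy--Riemann operator on some domain of class $C^{0,\alpha}$.
\item For $p=1$ and $p=\infty$, no boundary condition for the Cauchy--Riemann operator is elliptic.
\end{enumerate}
\end{prop}

We now leave the Standard Setup. Let $p=2$, let $D$ be elliptic on $N$ with Lipschitz coefficients, and let $\Omega\subset N$ be \emph{any} open subset. We represent the space $\dom(D_{\max})/\dom(D_{\min})$ of abstract boundary values on $\Omega$ by the Hilbert space
\[
  \cH:=\{(\Phi,\Psi)\in L^2(\Omega,E\oplus F)\mid D\Phi=\Psi,\ D^*\Psi=-\Phi\}.
\]
Closed operators between $D_{\min}$ and $D_{\max}$ correspond to closed subspaces $B\subset\cH$, and then $\Bad=B^\perp$, see Section~\ref{secarb}. Call a section over $\Omega$ \emph{regular} if it is the restriction of a section in $H^1_{\loc}(N)$. Call $B$ \emph{elliptic} if the domains of $D_B$ and of its adjoint consist of regular sections. In the Standard Setup this agrees with Definition~\ref{defell}. Let $\cH^{\reg}\subset\cH$ be the space of pairs of regular sections.

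The adapted operator has the following substitute. Let $\Pi$ be the orthogonal projection of $L^2(N,E\oplus F)$ onto the graph of the maximal extension of $D$ over $N$. Extend the elements of $\cH$ by zero, let $K$ be the compression of $\Pi$ to $\cH$, and put
\[
  \Lambda:=\id-2K .
\]
This is a selfadjoint operator with spectrum in $[-1,1]$. For $D=\del_t+A$ on a half cylinder, with $A$ selfadjoint, it is $A(1+A^2)^{-1/2}$, see Example~\ref{cyl}. Fix $a\in(-1,1)$ and let $\cH_-$ and $\cH_+$ be the spectral subspaces of $\Lambda$ for $[-1,a)$ and $[a,1]$. We write $\Gamma(g)$ for the graph of a map $g$.

\begin{thm}\label{tarb}
Let $\Omega\subset N$ be an arbitrary open subset.
\begin{enumerate}[(i)]
\item $\cH_-$ is an elliptic boundary condition.
\item A subspace $B\subset\cH$ is an elliptic boundary condition if and only if there are orthogonal decompositions $\cH_\pm=V_\pm\oplus W_\pm$ and bounded linear maps $g:V_-\to V_+$ and $\ell:W_+\to W_-$ such that
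\[
  B=\Gamma(g)\oplus\Gamma(\ell)
\]
and $W_-$, $W_+$, $g(V_-)$, and $g^*(V_+)$ are contained in $\cH^{\reg}$. In this case $\Bad=\Gamma(-g^*)\oplus\Gamma(-\ell^*)$.
\item Suppose that $\del\Omega$ is compact and that $D$ is complete over $\overline\Omega$. Then the spectrum of $\Lambda$ in $(-1,1)$ is discrete, the spaces $W_\pm$ in (ii) are finite-dimensional, and one can choose $\ell=0$, so that $B=W_+\oplus\Gamma(g)$.
\end{enumerate}
\end{thm}

Part (iii) applies to every relatively compact $\Omega$, including domains with cusps, slits, or fractal boundary. For noncompact boundaries its conclusions are false, already on a half plane (Example~\ref{cyl}). We prove Theorem~\ref{tarb} only for $p=2$. It does not identify $\cH$ with a space of sections over $\del\Omega$, which is what Theorem~\ref{md} adds in the Lipschitz case.

\medskip
{\sc Bibliographical Notes:}
Theorems~\ref{md}, \ref{tell}, and \ref{treg} extend Theorems 1.7, 1.12, and 1.15 of \cite{BB} and their counterparts in \cite{BBa1}. Bandara, Goffeng, and Saratchandran \cite{BGS} treat operators of any order, again for smooth data and $p=2$. Dirac type operators with coefficients of low regularity and selfadjoint boundary operator are studied in \cite{BC} and \cite{BBC}. In \cite{BBC} the coefficients are Lipschitz, but the normal symbol preserves the domain of $A$, which it does not at a corner. For particular Dirac operators on Lipschitz domains, boundary value problems have been solved with Cauchy type integrals, see for instance \cite{MM,SH,BHSS}.

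For noncompact smooth boundaries, B\"ar and Bandara \cite{BBa2} prove a trace theorem and study the Atiyah--Patodi--Singer condition. They assume completeness, a selfadjoint adapted operator, and uniform estimates in a collar. Engel and Lyko \cite{EL} derive $K$-homology classes from elliptic (there called regular) boundary conditions on noncompact Lipschitz domains. We know of no earlier existence or classification theorem in the generality of Theorem~\ref{tarb}.

Several of our tools are borrowed. The construction of $Q_\pm$ from a potential is that of Calder\'on and Seeley \cite{Se}, and the resolvent estimate uses Agmon's device of an additional variable \cite{Ag}. Once Theorem~\ref{md} is available, the proofs of Theorem~\ref{tell} and of the index formula adapt those in \cite{BB,BBC} to Banach spaces. Lemma~\ref{mart} uses the adapted martingales of Coifman, Jones, and Semmes \cite{CJS}, with ellipticity in place of accretivity. The link between such quadratic estimates and interpolation is the subject of \cite{AMN}. Abstract boundary values belong to classical extension theory, see \cite{Gb}, and the splitting into two graphs is a variant of Halmos' analysis of two subspaces \cite{Ha}.

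\medskip
{\sc Prerequisites:}
We use standard facts about Sobolev spaces and real interpolation, collected in Section~\ref{secpre}. We need neither pseudo-differential operators nor the theorem of \cite{CMM}.

\medskip
{\sc Structure of the Article:}
Proposition~\ref{spec} is proved in Section~\ref{secmod} and Theorem~\ref{md} in Section~\ref{secmax}. Section~\ref{secbvp} contains the proofs of Theorems~\ref{tell}, \ref{tl2}, and \ref{treg}, Addendum~\ref{addbad}, and Corollary~\ref{fred}. Theorem~\ref{tarb} is proved in Section~\ref{secarb}, independently of Sections~\ref{secnf}--\ref{secbvp}, and Proposition~\ref{sharp} in Section~\ref{secex}.

\section{Preliminaries}\label{secpre}

We write $\lesssim$ for an inequality up to a constant which does not depend on the sections or parameters being varied. Bundles are often omitted from the notation.

\begin{facts}
Let $1<p<\infty$ and let $\Sigma$ be a closed smooth manifold.
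\begin{enumerate}[(F1)]
\item \emph{Interior regularity.} Let $P$ be elliptic of order one with Lipschitz coefficients, on a manifold without boundary. If $u$ and $Pu$ are in $L^p_{\loc}$, then $u\in W^{1,p}_{\loc}$, and
\[
  \|u\|_{W^{1,p}(U')}\lesssim\|u\|_{L^p(U)}+\|Pu\|_{L^p(U)}\qquad\text{for }U'\Subset U .
\]
The estimate follows from Mikhlin's theorem by freezing coefficients, and the regularity then from Friedrichs' lemma on mollifiers. If the coefficients are in $W^{k,\infty}_{\loc}$ and $Pu\in W^{k,p}_{\loc}$, differentiation gives $u\in W^{k+1,p}_{\loc}$.

\item \emph{Traces} \cite[Ch.~1]{Gr}. Restriction to $\{0\}\times\Sigma$ maps $W^{k+1,p}(\R_\pm\times\Sigma)$ and $W^{k+1,p}(\R\times\Sigma)$ boundedly onto $W^{k+1-1/p,p}(\Sigma)$, with a bounded right inverse. For $k=0$, its kernel is the closure of the sections with compact support disjoint from $\{0\}\times\Sigma$. On a Lipschitz domain, compactly supported $W^{1,p}$-sections extend across the boundary and are limits of smooth ones.

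\item \emph{Peetre's lemma} \cite[Prop.~A.3]{BB}. Let $L$ and $C$ be bounded operators on a Banach space, with values in Banach spaces. If $C$ is compact and $\|x\|\lesssim\|Lx\|+\|Cx\|$, then $L$ has finite-dimensional kernel and closed image.

\item \emph{Interpolation} \cite[Thms.~3.5.3 and 6.4.5]{BL}. On $\Sigma$ we have $(W^{\theta_0,p},W^{\theta_1,p})_{\kappa,p}=W^{\theta,p}$ if $\theta_0\ne\theta_1$, $0<\kappa<1$, and $\theta=(1-\kappa)\theta_0+\kappa\theta_1\notin\Z$. If $X_0,X_1$ are Banach spaces of classes $\theta_0\ne\theta_1$ in $[0,1]$ with respect to a Banach couple $(A_0,A_1)$, then $(X_0,X_1)_{\kappa,q}=(A_0,A_1)_{(1-\kappa)\theta_0+\kappa\theta_1,q}$ (reiteration).

\item \emph{Dyadic Carleson embedding}, see \cite{CJS}. For a function $f$ on a cube, let $f_k$ be obtained by averaging over the dyadic subcubes of generation $k$. Then
\[
  \sum_{k\ge1}\int|b_k-b_{k-1}|^2|f_{k-1}|^2\lesssim\|b\|_{L^\infty}^2\|f\|_{L^2}^2 .
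\]
\end{enumerate}
\end{facts}

\section{Normal form}\label{secnf}

The Standard Setup~\ref{stase} is in force in Sections~\ref{secnf}--\ref{secbvp}.

\begin{lemma}\label{collar}
The coordinates $x$ from Definition~\ref{deflip} form a smooth atlas of $\Sigma$. There are $r>0$, a Lipschitz function $h:\Sigma\to\R$, and a diffeomorphism from a neighborhood $U$ of $\Sigma$ in $N$ onto $\{(t,x)\in\R\times\Sigma\mid|t-h(x)|<r\}$ which takes $T$ to $\del_t$ and $M\cap U$ to $\{t\ge h(x)\}$.
\end{lemma}

\begin{proof}
A change between two of the charts preserves $\del_t$. Locally, it therefore transforms $x$ by a smooth map independent of $t$. The flow of $T$ defines a map $(s,x)\mapsto\mathrm{Fl}_s(x)$ which is a local homeomorphism near $\{0\}\times\Sigma$ and injective on this compact set. For small $r$ it is thus a homeomorphism from $(-r,r)\times\Sigma$ onto a neighborhood $U$, with $M\cap U=\{s\ge0\}$, and the projection $x:U\to\Sigma$ is smooth. Patch the local coordinates $t$ together with a partition of unity on $\Sigma$. This gives a smooth function $t$ on $U$ with $dt(T)=1$. Its restriction $h$ to $\Sigma$ is Lipschitz, and $s=t-h(x)$.
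\end{proof}

By parallel transport along $T$, we identify $E|_U$ and $F|_U$ with pull-backs of smooth Hermitian bundles over $\Sigma$. If $\mu=f(t,x)|dt\,dx|$, then $\nu=f(h(x),x)|dx|$, which has a positive Lipschitz density.

On $Z:=\R\times\Sigma$ we use both $(t,x)$ and $(s,x)$ as coordinates. The change between them is bi-Lipschitz and preserves the measure $dt\otimes\nu$. Hence the spaces $L^p(Z)$ and $W^{\pm1,p}(Z)$ are the same for both. We put $Z_\pm:=\{\pm s>0\}$ and identify $\Sigma$ with $\{s=0\}$.

In the coordinates $(s,x)$, the \emph{model operator} and its formal adjoint are
\[
  D_0:=\sigma_0(\del_s+A),\qquad D_0^*=-\sigma_0^*(\del_s+\tilde A).
\]
The coefficient $\sigma_0$ is rough, but it disappears in the coordinates $(t,x)$. Indeed, $\del_{x_j}$ at fixed $s$ is $\del_{x_j}+(\del_jh)\del_t$ in these coordinates, so there
\[
  D_0=\sigma_D(dt)|_{(h(x),x)}\,\del_t+\cA .
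\]
Thus $D_0$ has Lipschitz coefficients independent of $t$, and its principal symbol at $(t,x)$ is that of $D$ at $(h(x),x)$. In particular, $D_0$ is elliptic, and
\begin{equation}\label{rem}
  |(D-D_0)\Phi|\lesssim|s|\,|\nabla\Phi|+|\Phi|\qquad\text{for }|s|\le r/2 .
\end{equation}

\begin{lemma}\label{compare}
Let $\Phi\in L^p(Z_+)$ vanish for $s>r/2$, and let $P$ be $D$ or $D_0$. If $P\Phi\in L^p(Z_+)$, then
\[
  \|s\nabla\Phi\|_{L^p}\lesssim\|\Phi\|_{L^p}+\|P\Phi\|_{L^p}.
\]
Consequently $D\Phi\in L^p$ if and only if $D_0\Phi\in L^p$, and the two graph norms are equivalent on such sections.
\end{lemma}

\begin{proof}
For $\eps>0$, extend $(s-\eps)_+\Phi$ by zero to $U$. Then
\[
  P\big((s-\eps)_+\Phi\big)=(s-\eps)_+P\Phi+1_{\{s>\eps\}}\sigma_P(ds)\Phi
\]
on all of $U$. As $\eps\to0$, we find that the extension $s_+\Phi$ of $s\Phi$ by zero satisfies $\|P(s_+\Phi)\|_{L^p(U)}\lesssim\|\Phi\|_{L^p}+\|P\Phi\|_{L^p}$. By (F1), the same bound holds for $\|s_+\Phi\|_{W^{1,p}}$. This gives the estimate, and \eqref{rem} gives the rest.
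\end{proof}

\section{The model operator}\label{secmod}

Apply (F1) to $D_0$ on the sets $\{j<t<j+1\}$ and sum $p$-th powers. By translation invariance,
\begin{equation}\label{ell}
  \|u\|_{W^{1,p}(Z)}\lesssim\|D_0u\|_{L^p(Z)}+\|u\|_{L^p(Z)},\qquad u\in W^{1,p}(Z).
\end{equation}
From now on we regard sections over $Z$ as functions of $s$ with values in sections over $\Sigma$. The definition of $\tilde A$ gives, for $\eta\in\R$, $\phi\in W^{1,p}(\Sigma)$, and $\psi\in W^{1,p'}(\Sigma)$,
\begin{equation}\label{adj}
  \beta\big((A+i\eta)\phi,\psi\big)=-\beta\big(\phi,(\tilde A+i\eta)\psi\big).
\end{equation}

\begin{lemma}\label{resolvent}
For real $\eta$ with $|\eta|$ large, $A+i\eta:W^{1,p}(\Sigma)\to L^p(\Sigma)$ is invertible and
\begin{equation}\label{res}
  (1+|\eta|)\|\phi\|_{L^p}+\|\phi\|_{W^{1,p}}\lesssim\|(A+i\eta)\phi\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
Insert $u=f(s)e^{i\eta s}\phi$ into \eqref{ell}, with a fixed nonzero $f\in C_c^\infty(\R)$. This gives \eqref{res} with an additional term $\|\phi\|_{L^p}$ on the right, which can be absorbed for large $|\eta|$. Hence $A+i\eta$ is injective with closed image, and so is $\tilde A+i\eta$. Let $\psi\in L^{p'}(\Sigma,F)$ annihilate the image of $A+i\eta$ under $\beta$. Then $\cA^*\psi=i\eta\sigma_0^*\psi\in L^{p'}$. By (F1), $\psi\in W^{1,p'}$ and $(\tilde A+i\eta)\psi=0$. Therefore $\psi=0$.
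\end{proof}

By Rellich's theorem, $A$ has compact resolvent. By \eqref{res} and a Neumann series, the spectrum in each vertical strip is bounded, hence finite. An eigensection satisfies $\cA\phi=\lambda\sigma_0\phi$. So it lies in $W^{1,q}$ for all $q<\infty$, by repeated use of (F1) and the Sobolev embedding. Thus the spectrum does not depend on $p$.

Since $A-a$ is adapted as well, \emph{we assume from now on that $a=0$}. Then $A+i\eta$ is invertible for all real $\eta$. By \eqref{adj}, so is $\tilde A+i\eta$. The estimate \eqref{res} then holds for all real $\eta$.

Fix an even Schwartz function $\rho$ on $\R$ with integral $1$ whose Fourier transform $\hat\rho$ has compact support. For $R>0$ put $\rho_R(s):=R\rho(Rs)$ and
\[
  k_R(s):=\frac1{2\pi}\int_\R e^{i\eta s}\hat\rho(\eta/R)(A+i\eta)^{-1}d\eta .
\]
Then $k_R$ is a Schwartz function with values in the bounded operators from $L^p(\Sigma)$ to $W^{1,p}(\Sigma)$. It commutes with $A$ and satisfies $(\del_s+A)k_R=\rho_R\cdot\id$.

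\begin{lemma}\label{iso}
The maps $D_0:W^{1,p}(Z)\to L^p(Z)$ and $D_0:L^p(Z)\to W^{-1,p}(Z)$ are isomorphisms.
\end{lemma}

\begin{proof}
Let $*$ denote convolution in $s$. For $u\in W^{1,p}(Z)$ we have $\rho_R*u=k_R*\sigma_0^{-1}D_0u$. Hence
\[
  \|u\|_{L^p}\le\|u-\rho_R*u\|_{L^p}+\|\rho_R*u\|_{L^p}\le\frac CR\|\del_su\|_{L^p}+C_R\|D_0u\|_{L^p}.
\]
For large $R$, this and \eqref{ell} give $\|u\|_{W^{1,p}}\lesssim\|D_0u\|_{L^p}$. For $f\in L^p(Z)$, the sections $D_0(k_R*\sigma_0^{-1}f)=\rho_R*f$ converge to $f$. So the first map is an isomorphism. The second is the dual of the corresponding map for $D_0^*$ and $p'$.
\end{proof}

For $\phi\in Y$, let $\delta\phi\in W^{-1,p}(Z,F)$ be the functional $v\mapsto\beta(\phi,v|_\Sigma)$. By (F2), $\delta$ is an isomorphism from $Y$ onto the space of functionals which vanish on all $v$ with compact support disjoint from $\Sigma$. We obtain a bounded injective \emph{potential operator}
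\[
  \cP:=D_0^{-1}\delta:Y\to L^p(Z).
\]
Let $\cD_\pm$ be the maximal domain of $D_0$ over $Z_\pm$, and let $1_\pm$ denote restriction to $Z_\pm$ followed by extension by zero. For $u\in\cD_\pm$, the functional $D_0(1_\pm u)-1_\pm D_0u$ lies in the image of $\delta$. Hence
\begin{equation}\label{jump}
  D_0(1_\pm u)=1_\pm D_0u\pm\delta\cR_\pm u
\end{equation}
defines bounded maps $\cR_\pm:\cD_\pm\to Y$. They vanish on sections which vanish near $\Sigma$. Integration by parts in $s$ shows that $\cR_\pm u=u|_\Sigma$ for $u\in W^{1,p}(Z_\pm)$.

Since $D_0\cP\phi=0$ on $Z_\pm$, we may \emph{define} bounded operators on $Y$ by
\[
  Q_\pm:=\pm\cR_\pm\cP .
\]
We check below that they satisfy \eqref{defq}.

\begin{lemma}\label{model}
\begin{enumerate}[(i)]
\item $Q_+$ and $Q_-$ are complementary projections of order zero, and $\cP$ maps $X$ boundedly to $W^{1,p}(Z_\pm)$.
\item $\cR_+$ maps $\cD_+$ boundedly onto $X_-\oplus Y_+$.
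\item A section $u\in\cD_+$ lies in $W^{1,p}(Z_+)$ if and only if $\cR_+u\in X$.
\item $W^{1,p}(Z_+)$ is dense in $\cD_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u=\cP\phi$, \eqref{jump} says that $1_\pm\cP\phi=\cP Q_\pm\phi$. Since $\cP$ is injective, $Q_+$ and $Q_-$ are complementary projections on $Y$. For general $u\in\cD_+$, \eqref{jump} and Lemma~\ref{iso} give
\begin{equation}\label{rep}
  1_+u=v+\cP\cR_+u,\qquad v:=D_0^{-1}(1_+D_0u)\in W^{1,p}(Z).
\end{equation}

Given $\phi\in X$, choose $u\in W^{1,p}(Z_+)$ with trace $\phi$ and $\|u\|_{W^{1,p}}\lesssim\|\phi\|_X$. Then \eqref{rep} shows $\|\cP\phi\|_{W^{1,p}(Z_\pm)}\lesssim\|\phi\|_X$. Hence $Q_\pm$ are bounded on $X$, which proves (i). Assertion (iii) follows from (i), \eqref{rep}, and (F2). For (iv), approximate $\cR_+u$ in $Y$ by $\phi_j\in X$. Then $v+\cP\phi_j\to u$ in $\cD_+$.

On $Z_-$, \eqref{rep} reads $\cP\cR_+u=-v$. Hence $Q_-\cR_+u=v|_\Sigma$, and
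\[
  \|Q_-\cR_+u\|_X\lesssim\|D_0u\|_{L^p}.
\]
So $\cR_+$ is bounded into $X_-\oplus Y_+$. Its image contains $X$ by (F2) and $Y_+$ by the definition of $Q_+$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spec}]
It remains to verify \eqref{defq} and to compute $Q_\pm'$. Let $\phi\in W^{1,p}(\Sigma)$. The sections $\rho_R*\cP\phi$ and $k_R\phi$ of $L^p(Z)$ coincide, because $D_0$ maps both to $\rho_R(s)\sigma_0\phi$. By Lemma~\ref{model}\,(i), $\cP\phi$ is a bounded $L^p(\Sigma)$-valued function of $s$, with limits $\pm Q_\pm\phi$ as $s\to0^\pm$. Since $\rho$ is even,
\[
  \tfrac12(Q_+-Q_-)\phi=\lim_{R\to\infty}k_R(0)\phi
  =\lim_{R\to\infty}\frac1\pi\int_0^\infty\hat\rho(\eta/R)(A^2+\eta^2)^{-1}A\phi\,d\eta .
\]
By \eqref{res}, the integrand is $O((1+\eta)^{-2})$ in $L^p(\Sigma)$, and \eqref{defq} follows. From \eqref{defq} and \eqref{adj} we get $\beta(Q_\pm\phi,\psi)=\beta(\phi,\tilde Q_\mp\psi)$ for $\psi\in W^{1,p'}(\Sigma)$. By density, this holds on $Y\times\tilde X$ and on $X\times\tilde Y$.
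\end{proof}

\section{The maximal domain}\label{secmax}

Fix a smooth cut-off function $\chi=\chi(s)$ which equals $1$ near $s=0$ and vanishes for $s\ge r/4$.

\subsection{Boundary values}

\begin{proof}[Proof of Theorem~\ref{md}]
Let $\Phi\in\dom(D_{\max})$. By Lemma~\ref{compare}, $\chi\Phi\in\cD_+$, and we put $\cR\Phi:=\cR_+(\chi\Phi)$. Conversely, if $u\in\cD_+$, then $\chi u\in\dom(D_{\max})$ and $\cR(\chi u)=\cR_+u$. By Lemma~\ref{model} and (F1), $\cR$ is a bounded surjection onto $\check H(A)$, and (iii) holds.

By completeness, $(1-\chi)\Phi$ is a limit in the graph norm of sections with compact support in the interior. These are in $W^{1,p}$ by (F1). Hence $(1-\chi)\Phi\in\dom(D_{\min})$. Next, approximate $\chi\Phi$ in $\cD_+$ by sections in $W^{1,p}(Z_+)$, and cut these off between $s=r/4$ and $s=r/2$. By Lemma~\ref{compare}, they converge to $\chi\Phi$ in $\dom(D_{\max})$. With (F2), this proves (i).

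If $\cR\Phi=0$, then $\chi\Phi$ is in $W^{1,p}$ with trace zero, hence in $\dom(D_{\min})$. Conversely, $\cR$ vanishes on $\dom(D_{\min})$ by continuity. This completes (ii).

For $\phi\in X$ and $\psi\in\tilde X$ we have
\[
  \beta(\phi,\psi)=\beta(Q_-\phi,\tilde Q_+\psi)+\beta(Q_+\phi,\tilde Q_-\psi).
\]
By Proposition~\ref{spec}, $\beta$ is perfect on $X_-\times\tilde Y_+$ and on $Y_+\times\tilde X_-$. So the right hand side defines a perfect pairing on $\check H(A)\times\check H(\tilde A)$. For smooth compactly supported sections, the formula in (iv) is the divergence theorem on a Lipschitz domain. It extends by (i) and (ii).
\end{proof}

\subsection{Higher regularity}

Let the data be of class $m\ge1$. Then $\sigma_0^{\pm1}\in W^{m,\infty}$, and the two coordinate systems on $Z$ define the same spaces $W^{k,p}$ for $k\le m+1$. By (F1), $A:W^{k+1,p}(\Sigma)\to W^{k,p}(\Sigma)$ is an isomorphism for $0\le k\le m$. By \eqref{adj}, $A$ extends to an isomorphism $L^p\to\sigma_0^{-1}W^{-1,p}$. Interpolation gives isomorphisms
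\[
  X^m\xrightarrow{A}X^{m-1}\xrightarrow{A}\cdots\xrightarrow{A}X^0=X\xrightarrow{A}Y .
\]
By \eqref{defq} and density, $A^{-1}$ commutes with $Q_\pm$ on $Y$. Hence $Q_\pm$ preserve each $X^k$.

\begin{lemma}\label{higher}
Let $1\le k\le m$ and $\Phi\in W^{k,p}(Z_+)$.
\begin{enumerate}[(i)]
\item If $\Phi$ vanishes for $s>r/2$, then $D\Phi\in W^{k,p}$ if and only if $D_0\Phi\in W^{k,p}$.
\item Let $D_0\Phi\in W^{k,p}(Z_+)$. Then $Q_-\cR_+\Phi\in X^k$, and $\Phi\in W^{k+1,p}(Z_+)$ if and only if $\cR_+\Phi\in X^k$.
\item Every $\phi\in X^{k-1}$ with $Q_-\phi\in X^k$ is the trace of a section as in (ii).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P\Phi\in W^{k,p}$, where $P$ is $D$ or $D_0$. In a chart $(t,x)$, the $k$-th derivatives of $\Phi$, cut off in $x$, lie in the maximal domain of $P$. By Lemma~\ref{compare}, $s\nabla^{k+1}\Phi\in L^p$. The principal coefficients of $D-D_0$ are $O(s)$, so $(D-D_0)\Phi\in W^{k,p}$.

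(ii) Put $f:=(\del_s+A)\Phi\in W^{k,p}$, $w:=A^{k-1}\Phi\in W^{1,p}$, and
\[
  u:=Aw=A^{k-1}f-\del_sw\in L^p .
\]
Let the index $\eps$ denote one-sided mollification in $s$. Then $u_\eps\in W^{1,p}(Z_+)$, with $(\del_s+A)u_\eps=A^kf_\eps$ and $u_\eps|_\Sigma=A(w_\eps|_\Sigma)$. Letting $\eps\to0$, we obtain $u\in\cD_+$ and
\[
  \cR_+u=A\cR_+w=A^k\cR_+\Phi\quad\text{in }Y .
\]
By Lemma~\ref{model}, $Q_-\cR_+u\in X$, that is, $Q_-\cR_+\Phi\in X^k$. If $\cR_+\Phi\in X^k$, the same lemma gives $u\in W^{1,p}$. Then $\Phi=A^{-k}u$ has $k+1$ derivatives along $\Sigma$ in $L^p$. The equation $\del_s\Phi=f-A\Phi$ yields the other derivatives, by induction on the number of $s$-derivatives. The converse is (F2).

(iii) Add $\cP Q_+\phi$ to a $W^{k+1,p}$-extension of $Q_-\phi$. On $Z_+$, the section $\cP Q_+\phi$ is annihilated by $D_0$ and has trace $Q_+\phi\in X^{k-1}$. So it lies in $W^{k,p}(Z_+)$, by Lemma~\ref{model} and repeated use of (ii).
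\end{proof}

\section{Boundary value problems}\label{secbvp}

\subsection{Elliptic boundary conditions}

By Theorem~\ref{md}, a boundary condition $B$ is elliptic if and only if $B\subset X$ and $\Bad\subset\tilde X$. Every bounded operator $S$ on $X$ has a dual $S'$ on $\tilde Y$. By the closed graph theorem, $S$ has order zero if and only if $S'\tilde X\subset\tilde X$.

\begin{proof}[Proof of Theorem~\ref{tell} and Addendum~\ref{addbad}]
Let $B$ be elliptic. Then $B$ is closed in both $\check H(A)$ and $X$, so the two norms are equivalent on it:
\begin{equation}\label{best}
  \|\phi\|_X\lesssim\|Q_-\phi\|_X+\|\phi\|_Y,\qquad\phi\in B .
\end{equation}
The inclusion $X\subset Y$ is compact. By (F3), $W_+:=B\cap Y_+$ is finite-dimensional and $V_-:=Q_-B$ is closed in $X_-$. In the same way, $\tilde W:=\Bad\cap\tilde Y_+$ is a finite-dimensional subspace of $\tilde X_+$. It is the annihilator of $V_-$ in the dual $\tilde Y_+$ of $X_-$.

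Choose bases $(e_j)$ of $W_+$ and $(\tilde f_j)$ of $\tilde W$. Choose $\tilde e_j\in\tilde X_-$ and $f_j\in X_-$ dual to them under $\beta$, and set
\[
  \pi_{W_+}\phi:=\sum\beta(\phi,\tilde e_j)e_j,\qquad
  \pi_{W_-}\phi:=\sum\beta(\phi,\tilde f_j)f_j,\qquad
  \pi_{V_\pm}:=Q_\pm-\pi_{W_\pm}.
\]
These are complementary projections of order zero. By the Hahn--Banach theorem, the image of $\pi_{V_-}$ is $V_-$. Let $W_-$ and $V_+$ be the images of $\pi_{W_-}$ and $\pi_{V_+}$.

We have $B=W_+\oplus(B\cap\ker\pi_{W_+})$. The second summand lies in $V_-\oplus V_+$, and $Q_-$ maps it isomorphically onto $V_-$. It is therefore the graph of a bounded map $g:V_-\to V_+$, which we extend by zero. For $\psi\in V_+'\subset\tilde X_-$ and $\phi\in B$,
\[
  \beta(\phi,\psi)=\beta(\pi_{V_+}\phi,\psi)=\beta(g\phi,\psi)=\beta(\phi,g'\psi).
\]
Moreover $g'\psi\in\tilde Y_+$, since $g=gQ_-$. Hence $\psi-g'\psi$ lies in $\check H(\tilde A)$ and annihilates $B$. Thus it lies in $\Bad\subset\tilde X$. Since $g'=g'\pi_{V_+}'$, we get $g'\tilde X\subset\tilde X$, so $g$ has order zero.

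Conversely, let $B$ have the stated form. It is the image of the bounded projection $\pi_{W_+}+\pi_{V_-}+g$ and hence closed in $X$. For $\phi=w+v+gv\in B$ we have $v=Q_-\phi$. Also $\|w\|_X\lesssim\|\phi\|_Y$, because $\pi_{W_+}$ has finite rank and order zero. Thus \eqref{best} holds, and $B$ is closed in $\check H(A)$.

An element $\psi\in\check H(\tilde A)$ annihilates $B$ if and only if $(\pi_{W_+}'+\pi_{V_-}'+g')\psi=0$. Since $g'=\pi_{V_-}'g'\pi_{V_+}'$, this means
\[
  \psi=\pi_{W_-}'\psi+\pi_{V_+}'\psi-g'\pi_{V_+}'\psi .
\]
The operators $\pi_{W_\pm}'$ have finite rank and $\tilde X$ is dense in $\tilde Y$, so they map $\tilde Y$ into $W_\pm'\subset\tilde X$. Hence $\pi_{V_+}'\psi=\tilde Q_-\psi-\pi_{W_+}'\psi$ lies in $\tilde X$ as well. This proves the formula for $\Bad$ and shows that $\Bad\subset\tilde X$.
\end{proof}

\begin{remark}\label{orth}
Let $p=2$, let the data be smooth, and let $A$ be selfadjoint. Then we may take $(e_j)$ and $(\sigma_0^*\tilde f_j)$ orthonormal in $L^2$ and put $\tilde e_j=(\sigma_0^*)^{-1}e_j$ and $f_j=\sigma_0^*\tilde f_j$. The decomposition is then orthogonal, as in \cite[Thm.~1.12]{BB}.
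\end{remark}

\subsection{Square integrable boundary values}

Let $p=2$. For $0\le\theta\le1$ put $H_\theta:=H^\theta(\Sigma,E)$ and $H_{-\theta}:=\sigma_0^{-1}H^{-\theta}(\Sigma,F)$, with norms $\|\cdot\|_{\pm\theta}$. Then $X=H_{1/2}$, $Y=H_{-1/2}$, and $\beta$ pairs $H_{\pm\theta}$ with $\tilde H_{\mp\theta}$.

\begin{lemma}\label{quarter}
Operators of order zero are bounded on $H_{1/4}$ and on $H_{-1/4}$.
\end{lemma}

\begin{proof}
By \eqref{adj}, $\|\phi\|_{-1}$ is equivalent to $\|A^{-1}\phi\|_0$. For $\eta>0$ write
\[
  \phi=A(A+i\eta)^{-1}\phi+i\eta(A+i\eta)^{-1}\phi=:\phi'+\phi''.
\]
By \eqref{res}, we have
\begin{align*}
  \|\phi'\|_{-1}&\lesssim\eta^{-1}\|\phi\|_0,&\|\phi''\|_1&\lesssim\eta\|\phi\|_0,\\
  \|\phi'\|_0&\lesssim\eta^{-1}\|\phi\|_1,&\|\phi''\|_0&\lesssim\eta\|\phi\|_{-1}.
\end{align*}
The first line bounds the $K$-functional of the couple $(H_{-1},H_1)$ at $\eta^{-2}$ by a multiple of $\eta^{-1}\|\phi\|_0$. The second gives $\|\phi\|_0^2\lesssim\|\phi\|_{-1}\|\phi\|_1$. Together they say that $H_0$ is of class $1/2$ for this couple. By (F4), $H_{\pm\theta}=(H_0,H_{\pm1})_{\theta,2}$ for $0<\theta<1$. Reiteration gives $H_{\pm\theta}=(H_{-1},H_1)_{(1\pm\theta)/2,2}$, and then $H_{\pm1/4}=(Y,X)_{1/2\pm1/4,2}$.
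\end{proof}

Reiteration does not reach $\theta=0$. For this we use that the local averages of $\sigma_0$ are invertible, because $D$ is elliptic.

\begin{lemma}\label{mart}
Every $\phi\in L^2(\Sigma,E)$ is an $L^2$-convergent sum $\sum_{k\ge0}\phi_k$ with
\[
  \|\phi_k\|_{\pm1/4}\le2^{\pm k/4}c_k,\qquad\sum c_k^2\lesssim\|\phi\|_0^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ vanishes outside one of finitely many small coordinate cubes $I$ covering $\Sigma$. In unitary frames, let $b$ be the matrix of $\sigma_0$ times the density of $\nu$. Then $b(x)=\sigma_x(dt-dh(x))$, where $\sigma_x$ is an elliptic symbol depending continuously on $x$. Fix $x_0\in I$. If $I$ is small, the average of $b$ over any subcube is uniformly close to $\sigma_{x_0}(dt-\xi)$, where $\xi$ is the average of $dh$. Hence all these averages are invertible, with uniformly bounded inverses.

Put $f:=b\phi$, and let $b_k$ and $f_k$ be the dyadic averages as in (F5). Define
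\[
  u_k:=b_k^{-1}f_k,\qquad\phi_0:=u_0,\qquad\phi_k:=u_k-u_{k-1}\quad(k\ge1),
\]
extended by zero outside $I$. We have $f_k\to f$ in $L^2$, and $b_k^{-1}\to b^{-1}$ boundedly almost everywhere. So $\sum\phi_k=\phi$ in $L^2$. Furthermore,
\[
  b_k\phi_k=(f_k-f_{k-1})-(b_k-b_{k-1})b_{k-1}^{-1}f_{k-1}.
\]
The differences $f_k-f_{k-1}$ are orthogonal. With (F5) we get $\sum\|\phi_k\|_0^2\lesssim\|\phi\|_0^2$.

Since $\phi_k$ is constant on the cubes of generation $k$,
\[
  \|\phi_k(\cdot+y)-\phi_k\|_0^2\lesssim\min(1,2^k|y|)\,\|\phi_k\|_0^2 .
\]
Integration against $|y|^{-\dim\Sigma-1/2}dy$ gives $\|\phi_k\|_{1/4}\lesssim2^{k/4}\|\phi_k\|_0$.

For $k\ge1$, both $bu_k$ and $bu_{k-1}$ have the averages $f_{k-1}$ in generation $k-1$. So $b\phi_k$ has mean zero on each cube of that generation. For $\psi\in H^{1/4}$, with averages $\psi_{k-1}$, the fractional Poincar\'e inequality on these cubes gives
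\[
  |\beta(\phi_k,\psi)|=\Big|\int_I\langle b\phi_k,\psi-\psi_{k-1}\rangle\,dx\Big|
  \lesssim2^{-k/4}\|\phi_k\|_0\|\psi\|_{H^{1/4}} .
\]
Thus $\|\phi_k\|_{-1/4}\lesssim2^{-k/4}\|\phi_k\|_0$, which is trivially true for $k=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tl2}]
An operator $S$ with the stated properties has order zero, by the closed graph theorem, with $S'=(\sigma_0^*)^{-1}S^*\sigma_0^*$.

Conversely, let $S$ have order zero. Decompose $\phi\in L^2(\Sigma,E)$ by Lemma~\ref{mart}, and $\psi=\sum\psi_l\in L^2(\Sigma,F)$ by the same lemma for $D^*$. By Lemma~\ref{quarter},
\[
  |\beta(S\phi_k,\psi_l)|\lesssim\min_\pm\|\phi_k\|_{\pm1/4}\|\psi_l\|_{\mp1/4}\le2^{-|k-l|/4}c_k\tilde c_l .
\]
The sum of the right hand sides over all $k,l$ is $\lesssim\|\phi\|_0\|\psi\|_0$. Hence the partial sums of $\sum S\phi_k$ have $L^2$-norm $\lesssim\|\phi\|_0$. They converge to $S\phi$ in $Y$. By weak compactness, $S\phi\in L^2$ and $\|S\phi\|_0\lesssim\|\phi\|_0$.
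\end{proof}

\subsection{Boundary regularity}

\begin{proof}[Proof of Theorem~\ref{treg}]
For $m=0$ there is nothing to prove. By Addendum~\ref{addbad} and symmetry, it suffices to show that (i) is equivalent to the regularity of $D_B$.

Assume (i). The space $Q_-X^m$ is dense in $X_-$, so it contains a finite-dimensional complement of $V_-$. The projection $\pi$ of $X$ onto $V_-$, along this complement and $X_+$, preserves $X^m$. Hence $g\pi$ is bounded on $X$ and, by the closed graph theorem, on $X^m$. By (F4) it preserves every $X^k$, $0\le k\le m$. Thus $g(V_-\cap X^k)\subset X^k$.

Let $\Phi\in\dom(D_B)$ with $D\Phi\in W^{k,p}_{\loc}$, where $1\le k\le m$. By induction, $\Phi\in W^{k,p}_{\loc}$. Write $\cR\Phi=w+v+gv$. Lemma~\ref{higher}, applied to $\chi\Phi$, gives $v\in X^k$. So $\cR\Phi\in X^k$, and the same lemma and (F1) give $\Phi\in W^{k+1,p}_{\loc}$.

Conversely, assume regularity, and let $\phi\in B$ with $Q_-\phi\in X^m$. Suppose that $\phi\in X^{k-1}$ for some $1\le k\le m$. By Lemma~\ref{higher}\,(iii) and (i), $\phi$ is the trace of some $\Phi\in\dom(D_B)$ with $D\Phi\in W^{k,p}$. Then $\Phi\in W^{k+1,p}_{\loc}$ and $\phi\in X^k$. By induction, $\phi\in X^m$. Taking $\phi\in W_+$ and $\phi=v+gv$ yields (i).
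\end{proof}

\subsection{The index}

\begin{proof}[Proof of Corollary~\ref{fred}]
On $\dom(D_B)$, the graph norm is equivalent to the $W^{1,p}$-norm. By Rellich's theorem and (F3), $D_B$ has finite-dimensional kernel and closed image. The same holds for its adjoint, so $D_B$ is Fredholm.

For $0\le\kappa\le1$, let $B_\kappa$ be the elliptic boundary condition obtained by replacing $g$ with $\kappa g$. Let $\mathcal E:X\to W^{1,p}(M,E)$ be a bounded right inverse of $\cR$. Since $g^2=0$, the map $J_\kappa:=\id+\kappa\mathcal Eg\cR$ is an isomorphism from $\dom(D_{B_0})$ onto $\dom(D_{B_\kappa})$. The Fredholm operators $DJ_\kappa$ depend continuously on $\kappa$, so $\ind D_B=\ind D_{B_0}$. The spaces $B_0=W_+\oplus V_-$ and $B(a)=W_-\oplus V_-$ contain $V_-$ with codimensions $\dim W_+$ and $\dim W_-$. This gives the formula.

For $q>p$, the spaces $X$ and $Y$ for $q$ embed into those for $p$. By density, $\cR$ and $Q_\pm$ are compatible with these embeddings. The kernel of $D_{B(a)}$ is defined by $D\Phi=0$ and $Q_+\cR\Phi=0$. An element of it which lies in $L^q$ therefore lies in $W^{1,q}$. By repeated use of the Sobolev embedding, the kernel does not depend on $p$. The same applies to the adjoint.
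\end{proof}

\section{Arbitrary boundaries}\label{secarb}

Let $p=2$ and let $\Omega\subset N$ be open. Denote by $G_{\min}\subset G_{\max}\subset L^2(\Omega,E\oplus F)$ the graphs of $D_{\min}$ and $D_{\max}$. Let $\tilde G_{\min}\subset\tilde G_{\max}$ consist of the pairs $(-D^*\Psi,\Psi)$ with $\Psi$ in the minimal and maximal domain of $D^*$, respectively. By the definition of weak derivatives, $\tilde G_{\max}=G_{\min}^\perp$ and $G_{\max}=\tilde G_{\min}^\perp$. Since $\cH=G_{\max}\cap\tilde G_{\max}$, we have orthogonal decompositions
\begin{gather*}
  L^2(\Omega,E\oplus F)=G_{\min}\oplus\cH\oplus\tilde G_{\min},\\
  G_{\max}=G_{\min}\oplus\cH,\qquad\tilde G_{\max}=\cH\oplus\tilde G_{\min}.
\end{gather*}
A closed subspace $B\subset\cH$ defines the operator $D_B$ with graph $G_{\min}\oplus B$. Its adjoint corresponds to $B^\perp\oplus\tilde G_{\min}$, where $B^\perp$ is taken in $\cH$.

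Let $\cH_E$ and $\cH_F$ be the spaces of pairs in $\cH$ whose first, respectively second, component is regular. Then $\cH^{\reg}=\cH_E\cap\cH_F$. Sections in the minimal domains are regular, by (F1) applied to their extensions by zero. Hence
\begin{equation}\label{crit}
  B\text{ is elliptic}\iff B\subset\cH_E\text{ and }B^\perp\subset\cH_F .
\end{equation}

\begin{lemma}\label{ranges}
We have $\im K\subset\cH_E$ and $\im(\id-K)\subset\cH_F$.
\end{lemma}

\begin{proof}
Let $u\in\cH$. Then $\Pi u=(\Phi,D\Phi)$ over $N$, and $\Phi\in H^1_{\loc}(N)$ by (F1). The restriction of $\Pi u$ to $\Omega$ lies in $G_{\max}$, so it differs from $Ku$ by an element of $G_{\min}$. Hence $Ku\in\cH_E$.

The pair $(\id-\Pi)u$ is orthogonal to the graph of $D$ over $N$. It is therefore of the form $(-D^*\Psi,\Psi)$, and $\Psi\in H^1_{\loc}(N)$. Its restriction to $\Omega$ lies in $\tilde G_{\max}$ and differs from $(\id-K)u$ by an element of $\tilde G_{\min}$. Hence $(\id-K)u\in\cH_F$.
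\end{proof}

\begin{lemma}\label{finite}
If $\del\Omega$ is compact and $D$ is complete over $\overline\Omega$, then every closed subspace $W$ of $\cH$ contained in $\cH^{\reg}$ is finite-dimensional.
\end{lemma}

\begin{proof}
Choose $\chi_0,\chi_1\in C^\infty_c(N)$ with $\chi_0=1$ near $\del\Omega$ and $\chi_1=1$ on $\supp\chi_0$. Let $u=(\Phi,D\Phi)\in\cH$. By completeness and (F1), $(1-\chi_0)\Phi\in\dom(D_{\min})$. So $u$ is the orthogonal projection of $(\chi_0\Phi,D(\chi_0\Phi))$ to $\cH$, and
\[
  \|u\|\lesssim\|\chi_1u\|_{L^2(\Omega)} .
\]
Consider the restrictions to $\Omega$ of $H^1$-sections with support in $\supp\chi_1$. With the quotient norm they form a Hilbert space, which embeds compactly into $L^2(\Omega)$. Multiplication by $\chi_1$ maps $W$ into this space, and it does so boundedly by the closed graph theorem. Hence the unit ball of $W$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tarb}]
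(i) The operator $K$ is invertible on $\cH_-$, and $\id-K$ is invertible on $\cH_+$. By Lemma~\ref{ranges},
\begin{equation}\label{pm}
  \cH_-\subset\cH_E\quad\text{and}\quad\cH_+\subset\cH_F .
\end{equation}
Now apply \eqref{crit}.

(ii) We first show that every closed subspace $B$ is a sum of two graphs. Let $P_\pm$ be the orthogonal projections onto $\cH_\pm$, and let $C$ be the compression of $P_-$ to $B$. Split $B=B_1\oplus B_2$ into the spectral subspaces of $C$ for $[1/2,1]$ and $[0,1/2)$. Then $P_-$ is bounded below on $B_1$ and $P_+$ is bounded below on $B_2$. So $V_-:=P_-B_1$ and $W_+:=P_+B_2$ are closed. Let $W_-$ and $V_+$ be their orthogonal complements in $\cH_-$ and $\cH_+$. For $u_j\in B_j$,
\[
  (P_-u_1,P_-u_2)=(Cu_1,u_2)=0,\quad\text{hence also}\quad(P_+u_1,P_+u_2)=0 .
\]
Thus $P_+B_1\subset V_+$ and $P_-B_2\subset W_-$. It follows that $B_1=\Gamma(g)$ and $B_2=\Gamma(\ell)$ with bounded maps $g:V_-\to V_+$ and $\ell:W_+\to W_-$.

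For any representation $B=\Gamma(g)\oplus\Gamma(\ell)$ of this kind, $B$ is closed and $B^\perp=\Gamma(-g^*)\oplus\Gamma(-\ell^*)$. By \eqref{pm}, $B\subset\cH_E$ if and only if $g(V_-)$ and $W_+$ lie in $\cH^{\reg}$. Likewise, $B^\perp\subset\cH_F$ if and only if $g^*(V_+)$ and $W_-$ lie in $\cH^{\reg}$. With \eqref{crit}, this proves (ii).

(iii) By Lemma~\ref{ranges}, the spectral subspace of $\Lambda$ for a compact interval in $(-1,1)$ lies in $\cH^{\reg}$. By Lemma~\ref{finite}, it is finite-dimensional, and so are $W_\pm$. Move the orthogonal complement of $\ker\ell$ from $W_+$ to $V_+$, move $\im\ell$ from $W_-$ to $V_-$, and extend $g$ by the inverse of $\ell$ between these two spaces. This gives a representation of $B$ with $\ell=0$.
\end{proof}

\begin{remark}
The proofs of (i) and (ii) use nothing about $D$ except interior regularity. They apply to elliptic operators of any order $m$ with smooth coefficients, with $H^m_{\loc}$ in place of $H^1_{\loc}$.
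\end{remark}

\begin{example}\label{cyl}
Let $N=\R\times\Sigma$, $\Omega=\{t>0\}$, and $D=\del_t+A$. Suppose that $\Sigma$ is closed and $A$ is smooth, elliptic, and selfadjoint, or that $\Sigma=\R$ and $A=-i\del_x$. To compute $\Lambda$, we may replace $A$ by a real number $\lambda$, using eigensections or the Fourier transform. Put $\kappa=(1+\lambda^2)^{1/2}$. Then $\cH$ is spanned by $u=e^{-\kappa t}(1,\lambda-\kappa)$, and $\|u\|^2=\kappa-\lambda$. Integration by parts gives $(u,(v,Dv))=(\kappa-\lambda)\overline{v(0)}$ for $v\in H^1(\R)$. Hence
\[
  \Pi u=(w,Dw)\quad\text{with}\quad w=\frac{\kappa-\lambda}{2\kappa}\,e^{-\kappa|t|},
\]
and $K=(\kappa-\lambda)/2\kappa$. Therefore $\Lambda=A(1+A^2)^{-1/2}$. For $a=0$, $\cH_-$ is the condition of Atiyah, Patodi, and Singer.

Now let $\Sigma=\R$ and $a=0$. The spectral subspaces $W_-$ and $W_+$ of $\Lambda$ for $[-1/2,0)$ and $[0,1/2]$ are infinite-dimensional and lie in $\cH^{\reg}$. Take $g=0$ and a compact map $\ell:W_+\to W_-$ of infinite rank. The resulting boundary condition $B$ is elliptic, but $P_-B$ is not closed. So $B$ has no representation with $\ell=0$, and none with $W_+$ or $W_-$ finite-dimensional.
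\end{example}

\section{Counterexamples}\label{secex}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(i) On $M=[0,\infty)\times S^1$ consider the elliptic operator
\[
  D=\del_t-i\begin{pmatrix}1&0\\\omega(|t|)&-1\end{pmatrix}\del_x,
  \qquad\text{with}\qquad A=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\del_x .
\]
Its formal adjoint has continuous coefficients, so $D_{\max}$ and $\check H(A)$ are defined as before. For $k\ge1$, $D$ annihilates the $W^{1,p}$-section
\[
  \Phi_k=\big(e^{-kt},v_k(t)\big)e^{ikx},\qquad v_k(t)=ke^{kt}\int_t^\infty\omega(y)e^{-2ky}dy .
\]
Since $|v_k(t)|\lesssim e^{-kt}$, the graph norm of $\Phi_k$ is $\lesssim k^{-1/p}$. On the other hand, $v_k(0)\ge\omega(1/k)/(2e^2)$. For large $k$, $Q_-(\Phi_k|_\Sigma)=(0,v_k(0))e^{ikx}$, and so
\[
  \|\Phi_k|_\Sigma\|_{\check H(A)}\gtrsim k^{1-1/p}\omega(1/k).
\]
As $k\omega(1/k)\to\infty$, restriction to $\Sigma$ is not bounded into $\check H(A)$.

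(ii) In Example~\ref{cauchy}, take $h(x)=|x|^\alpha$ near $x=0$ and $h$ smooth elsewhere. Since $\alpha<1<p$, we can choose $\gamma\ne0$ with
\[
  1-\frac{1+1/\alpha}p<\gamma<\frac{1-2/p}\alpha .
\]
Let $\Phi$ be the solution $(t-ix)^\gamma$ of $D\Phi=0$, cut off away from the origin. Near the origin, $|t-ix|$ is comparable to $t$ on $M$, and $M$ has width $2t^{1/\alpha}$ at height $t$. The lower bound on $\gamma$ thus gives $\Phi\in W^{1,p}(M)$. The boundary values $\phi$ of $\Phi$ are asymptotic to $|x|^{\alpha\gamma}$. For small $\eps$, the upper bound on $\gamma$ gives
\[
  \int_0^\eps\int_{2x}^{3x}\frac{|\phi(x)-\phi(y)|^p}{|x-y|^p}\,dy\,dx\gtrsim\int_0^\eps x^{\alpha\gamma p-p+1}dx=\infty .
\]
Hence $\phi\notin X$.

(iii) Let $z$ be a complex coordinate centered at an interior point. After cutting off near $z=0$, the functions
\[
  \frac1{z\log|z|}\quad(p=1)\qquad\text{and}\qquad z\log\log\frac1{|z|}\quad(p=\infty)
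\]
lie in $L^p$, and so do their $\bar z$-derivatives. Their $z$-derivatives do not. Since these functions vanish near the boundary, they satisfy every boundary condition.
\end{proof}

\end{document}
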